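\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\def\ep{\epsilon}
\def\mn{\medskip\noindent}

\begin{document}

\title{The Contact Process on Periodic Trees\\ with Arbitrary Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotics of the critical value $\lambda_2$ for local survival on periodic trees of fixed period whose largest degree $n$ tends to infinity. No assumption is made on the relative sizes of the degrees. Earlier results required them to be comparable, or required one of them to exceed all the others by a power of $n$. We show that $\lambda_2$ is asymptotic to the threshold of a recursion for functions on the half-line, and we find this threshold explicitly when the degrees grow like different powers of $n$. If degrees of order $n$ never occur in consecutive generations, then $n\lambda_2^2\sim c_*\log n$, where $c_*$ solves a piecewise linear equation. If the longest run of such generations has length $r$, the logarithm is iterated $r$ times. For example, $\lambda_2\sim\sqrt{(\log\log n)/2n}$ on the $(n,n,1)$ tree.
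\end{abstract}

\section{Introduction}

In the contact process on a graph, an infected vertex recovers at rate 1 and infects each neighbor at rate $\lambda$. Start with a single infected vertex $o$. The process \emph{survives locally} if, with positive probability, $o$ is infected at arbitrarily large times. We write $\lambda_2$ for the infimum of the rates at which this happens. Pemantle (1992) discovered that on trees $\lambda_2$ can exceed the critical value for global survival, and he gave the first bounds on $\lambda_2$ for periodic trees.

In the $(a_1,\dots,a_p)$ tree a vertex of type $i$ has $a_i\ge1$ children of type $i+1$, with types taken mod $p$. We use the rooted tree. Giving the root an infinite line of ancestors does not change $\lambda_2$, see Lemma \ref{test}. The period $p$ is fixed and $n=\max_i a_i\to\infty$. By passing to subsequences we may, and always will, assume that each $a_i$ is either constant or tends to $\infty$.

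\subsection{Earlier results}

Sharp asymptotics were known in two situations. The first is the $(a_1,\dots,a_k,n)$ tree with $\max a_i\le n^{1-\ep}$ and $a_1\cdots a_k=n^{b+o(1)}$. Jiang et al.\ (2018) and Huang and Durrett (2020) stated that $n\lambda_2^2\sim c\log n$ with $c=(k-b)/2$. This value overlooks reinfection between vertices of degree $n$ in the same generation. A corrigendum, Huang and Durrett (2023), whose statement we quote from memory, replaces it by
\begin{equation}\label{HD}
c=\min\{(k-b)/2,\ k+1-l-\alpha_l\},
\end{equation}
where $l$ is the last index with $a_l\ne1$ and $a_l=n^{\alpha_l+o(1)}$.

The second situation is the one in which all the ratios $a_i/n$ have positive limits. Fernley (2026) proved that $\sqrt n\,\lambda_2$ then converges. He described the limit by a fixed point equation in which the returns of the infection to a vertex are replaced by Poisson edges on its time line.

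\subsection{A result for all periodic trees}

Our main result removes all restrictions on the degrees. We use the graphical representation, with recovery marks at rate 1 and infection arrows at rate $\lambda$, and write $(x,s)\to(y,t)$ when there is an infection path. A \emph{kernel} is a bounded function $f\ge0$ on $(0,\infty)$. To put \emph{bridges} with kernel $f$ at $x$ is to take a Poisson process of pairs $s<t$ with intensity $f(t-s)\,ds\,dt$, and to let paths jump from $(x,s)$ to $(x,t)$. These are Fernley's Poisson edges.

Call a vertex a \emph{hub} if its number of children tends to $\infty$. Number the hub types consecutively down the tree, so that they form a sequence with some period $p'\le p$. A hub of type $i$ has $A_i$ children, and we set $\theta_i=\lambda^2A_i$. Deleting the edges from hubs to their children cuts the tree into bounded \emph{pieces}. Let $H_i$ be the piece whose bottom vertices are hubs of type $i$, and let $d_i\ge0$ be its depth. Put independent bridges with kernel $f$ at the hubs of $H_i$, and let $\Psi_if(t)$ be the probability that $(v,0)\to(v,t)$, where $v$ is the top vertex. For a piece consisting of one vertex we write $\Psi f$. Define
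\begin{equation}\label{rec}
u_i^{(0)}=0,\qquad u_i^{(D+1)}=\Psi_i\big(\theta_iu_{i+1}^{(D)}\big),
\end{equation}
and let $\lambda_*$ be the supremum of the $\lambda$ for which the integrals $\int u_i^{(D)}$ are bounded in $D$.

\begin{theorem}\label{main}
We have $\lambda_*\le\lambda_2$, and $\lambda_2\sim\lambda_*$ as $n\to\infty$.
\end{theorem}

\noindent
For comparable degrees this is a form of Fernley's theorem. No closed formula for $\lambda_*$ is known even on the regular tree, so we do not expect one in general.

\subsection{Explicit values}

Say that the degrees are \emph{polynomial} if each type either is a \emph{star}, meaning $a_i\sim\kappa_in$ with $\kappa_i>0$, or has $\log a_i/\log n$ converging to a limit less than 1. We require that not all types are stars, and we set $\kappa_i=0$ for the others. Let $r$ be the length of the longest run of consecutive star types.

Let $\nu_1,\dots,\nu_d$ be the offspring numbers in $H_i$, listed upward from the parents of the hubs. For $\ell\ge0$ put
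\begin{equation}\label{Lam}
L^{(0)}=\ell,\qquad L^{(l)}=L^{(l-1)}+(\nu_l-1)\big(L^{(l-1)}-l\big)^+,\qquad\Lambda_i(\ell)=L^{(d)}.
\end{equation}
We will see that if each hub holds the infection for time $n^\ell$, then the piece holds it for time $n^{\Lambda_i(\ell)}$. Let $\alpha_i=\lim\log A_i/\log n$ and $\gamma_i=\alpha_i-1-d_{i+1}\le0$. Given periodic numbers $L_i\ge0$, define for $i<j$
\begin{equation}\label{sig}
\sigma(i,j)=\sum_{l=i}^{j-1}\gamma_l+2\sum_{l=i}^jL_l-L_i-\max_{i\le l\le j}L_l.
\end{equation}
The pair $(i,j)$ is \emph{relevant} if $j-i\le p'$ and $L_l>0$ for some $i<l\le j$. The function $\sigma(i,j)$ is nondecreasing in $L_i$, and strictly increasing in $L_l$ for $i<l\le j$.

\begin{theorem}\label{poly}
Suppose the degrees are polynomial and $r=1$. Let $c_*$ be the smallest $y>0$ such that, with $L_i=\Lambda_i(\kappa_iy)$, some relevant pair has $\sigma(i,j)\ge0$. Then $\lambda_2\sim\sqrt{c_*(\log n)/n}$.
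\end{theorem}

\begin{corollary}\label{one}
Consider the $(a_1,\dots,a_k,n)$ tree with $a_i=n^{\alpha_i+o(1)}$, $\alpha_i<1$, and $b=\sum\alpha_i$. Let $d$ be the largest number such that $a_{k-d+1},\dots,a_k$ are constant, and define $\Lambda$ by \eqref{Lam} with $\nu_l=a_{k+1-l}$. Then $c_*$ is the solution of
$$\Lambda(c_*)=\min\{(k-b)/2,\ d+1-\alpha_{k-d}\},$$
where the second term is omitted if $d=k$.
\end{corollary}

\noindent
This agrees with \eqref{HD} when $a_l\to\infty$. When $a_l$ is a constant it can differ from both earlier formulas. On the $(1,1,2,n)$ tree $c_*=5/4$, while $(k-b)/2=3/2$ and \eqref{HD} gives 1.

Adjacent stars change the order of magnitude. Write $\log_r$ for the $r$-fold iterated logarithm.

\begin{theorem}\label{tower}
Suppose the degrees are polynomial and $r\ge2$. Let $\kappa$ be the largest value of $\kappa_i$ among the lowest types of the runs of length $r$. Then
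$$\lambda_2\sim\sqrt{\frac{\log_rn}{2\kappa n}}.$$
\end{theorem}

For period two the next formula was known when $a\le n^{1-\ep}$. Fernley obtained it in the iterated limit in which first $n\to\infty$ and then $a/n\to0$.

\begin{theorem}\label{two}
On the $(a,n)$ tree, for every sequence $a=o(n)$, we have $\lambda_2\sim\sqrt{\log(n/a)/2n}$.
\end{theorem}

Section 2 collects the tools. Theorem \ref{main} is proved in Section 3 when all degrees are $n^{1-o(1)}$, and in Sections 4 and 5 otherwise. Section 6 contains the proofs of the explicit results.

\section{Preliminaries}

The positive constants $c$ and $C$ do not depend on $n$ and may change from line to line. Estimates are claimed for large $n$, and we pass to subsequences freely. An event is \emph{negligible} if its probability is $O(n^{-K})$ for every $K$. The subtree rooted at $v$ is $T_v$, and the \emph{profile} of $v$ in a given subtree is the function $t\mapsto P((v,0)\to(v,t))$. We often use Harris' inequality, and duality, which is the invariance of the graphical representation under time reversal. Put $N=a_1\cdots a_p\ge n$ and $R=n^{1/4}$. In Lemmas \ref{relay}, \ref{long} and \ref{conv} we assume $n^{-1}\le\lambda\le n^{-1/3}$.

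\subsection{Tests for local survival}

The first lemma is a periodic version of a standard criterion. See Lalley and Sellke (1998), Salzano and Schonmann (1998), and Liggett (1999) for the regular tree.

\begin{lemma}\label{test}
Suppose there is no local survival, and let $y\in T_x$ be at distance $kp$ from $x$. In $T_x$, the probability that $x$ ever infects $y$, and the probability that $y$ ever infects $x$, are both at most $N^{-k/2}$. Moreover, there is no local survival on the tree with an infinite line of ancestors.
\end{lemma}

\begin{proof}
Let $\pi=P((x,0)\to(y,t))$ and fix $m$. For $j\le m$, call a vertex $z$ at depth $jkp$ good if its ancestor $z'$ at depth $(j-1)kp$ is good, and if within $T_{z'}$
$$(z',(j-1)t)\to(z,jt)\quad\hbox{and}\quad(z,(2m-j)t)\to(z',(2m-j+1)t).$$
The root $x$ is good. By duality the good vertices form a Galton--Watson process with mean $N^k\pi^2$, and if generation $m$ is nonempty then $(x,0)\to(x,2mt)$. A mean greater than 1 would give local survival. Hence $\pi\le N^{-k/2}$ for all $t$ and $k$.

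Suppose one of $x,y$ infects the other by time $T$ with probability $u$. Chaining $m$ such events and waiting until an integer time gives $e^{-1}u^m\le(mT+1)N^{-mk/2}$. Letting $m\to\infty$, we get $u\le N^{-k/2}$. On the two-sided tree this shows that the infection almost surely stays in some $T_v$, which proves the last claim.
\end{proof}

Given a set of vertices called \emph{anchors}, a path is \emph{regular} if it visits an anchor in every time interval of length $L_0$, where $L_0\ge10$ is a constant. A subtree is \emph{crossed} on an interval if a regular path inside it runs from the beginning of the interval to its end.

\begin{lemma}\label{relay}
Let $F,F'$ be disjoint finite subtrees such that each anchor of $F$ is within a bounded distance $D$ of each anchor of $F'$. Let $I=[s,s']$ have length at least $\lambda^{-D}\log^2n$, let $t\ge s'$, and let $B\subset F$ be determined by the history before $s$. The following holds outside a negligible event. If $F$ is crossed on $I$ starting from $B$, and $F'$ is crossed on $[s,t]$, then there is a regular path from $B\times\{s\}$ that stays in $F'$ during $[s',t]$.
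\end{lemma}

\begin{proof}
Let $z$ be the vertex of $F'$ nearest to $F$, and let $D'$ be its largest distance to an anchor of $F'$. Cut $I$ into blocks of length $3L_0$. Explore the regular paths in $F'$ backward from time $t$. If they get through a block, they meet an anchor in its last third. Given the exploration up to that moment, with probability at least $c\lambda^{D'}$ the vertex $z$ is joined to this anchor from every time in the central unit interval of the block. Call the block open in this case. Outside a negligible event, a crossing of $F'$ therefore gives at least $c\lambda^{D'}|I|$ open blocks.

Now condition on $F'$ and explore the regular paths from $B$ forward. If they get through an open block, they meet an anchor in its first third. With conditional probability at least $c\lambda^{D-D'}$ the infection waits there and then travels to $z$, arriving in the central unit interval. Since $\lambda^D|I|\ge\log^2n$, the event that all these attempts fail is negligible.
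\end{proof}

\begin{lemma}\label{long}
Let $F$ consist of the first $D$ generations of $T_v$, with $D$ fixed. Suppose that for every $K$ the probability that some path in $F$ crosses $[0,n^K]$ stays bounded away from $0$. Then the process survives locally for large $n$.
\end{lemma}

\begin{proof}
Take disjoint copies $F_0,F_1,\dots$ of $F$ with roots $v_0,v_1,\dots$ equally spaced along a ray, and let every vertex be an anchor. Let $T=n^K$ be large enough for Lemma \ref{relay} to apply to consecutive copies. Let $E_k$ be the event that a path from $F_0\times\{0\}$ that avoids $v_{k+1}$ spends $[(k+1)T,(k+2)T]$ in $F_k$. A crossing of $F_{k+1}$ on $[(k+1)T,(k+3)T]$ is independent of $E_k$. Hence Lemma \ref{relay} gives $P(E_{k+1})\ge cP(E_k)-o(1)$, and $P(E_m)\ge c_m>0$ for each fixed $m$.

There are at most $n^{D+1}$ vertices in $F_0$, and $v_0$ infects any given one with probability at least $(\lambda/2)^D$. So $v_0$ infects $v_m$ with probability at least $n^{-3D-2}$. For $m=6D+6$ this violates the bound in Lemma \ref{test}.
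\end{proof}

\subsection{Comparison with bridges}

\begin{lemma}\label{dom}
$\lambda_*\le\lambda_2$.
\end{lemma}

\begin{proof}
Let $q$ be the profile of a child $y$ of a hub $x$ of type $i$. We claim that connection probabilities in the piece containing $x$ increase if the subtrees below $x$ are replaced by bridges with kernel $\theta_iq$.

First let every arrow from $x$ to $y$ start an independent copy of the process in $T_y$, with its own arrows back to $x$. This dominates the original process, as one sees by letting each infected vertex of $T_y$ use the clocks of the oldest copy that contains it. An arrow at time $s$ now carries an independent set of return times, with mean measure $\lambda q(t-s)\,dt$.

Next explore backward in time the points that lead to a given target. Let $Z$ be the set of times found so far at $x$. The children add the point $(x,s)$ at rate at most $\theta_i\int_Zq(t-s)\,dt$. This is the exact rate for bridges, and it increases with $Z$. The claim follows.

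By induction, the profile of the top of $H_i$ in the tree truncated after $D$ layers of pieces is at most $u_i^{(D)}$. If $\lambda<\lambda_*$, the expected total time for which that vertex is infected is finite, so there is no local survival.
\end{proof}

On short time scales the comparison can be reversed.

\begin{lemma}\label{conv}
Let $x$ have $A\ge n^{1/2}$ children, each with profile $q$ in a given subtree below it. Fix $\delta,K>0$. There is a Poisson process of bridges on $[0,n^K]$ with kernel $(1-\delta)\lambda^2Aq1_{[0,R]}$, independent of the marks at $x$, such that with probability at least $1-e^{-n^{1/3}}$ every bridge is realized by a path through one of these subtrees.
\end{lemma}

\begin{proof}
Call a child free at time $s$ if it has received no arrow from $x$ in $(s-R,s)$. Since $\lambda R\to0$, at least $(1-\delta/2)A$ children are free at all times up to $n^K$, except with probability $e^{-cA}$. While this holds, thin the arrows to free children to a Poisson process of rate $(1-\delta/2)\lambda A$. If it fails, continue with fictitious bridges.

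A retained arrow to $y$ at time $s$ gives a bridge $(s,t)$ if there is exactly one arrow from $y$ to $x$ in $(s,s+R)$, it occurs at time $t$, and $(y,s)\to(y,t)$. Different retained arrows use disjoint parts of the graphical representation, and $t$ has density $\lambda e^{-\lambda R}q(t-s)$. A further thinning gives the result.
\end{proof}

\subsection{Estimates on one line}

For $f\ge0$ and $x\ge1$ put
$$\|f\|_x=\int\min(1+t,x)f(t)\,dt,\qquad\|f\|_*=\int(1+t)f(t)\,dt.$$
Thus $\|f\|_1=\int f$. The weights are subadditive, so $\|f*g\|_x\le\|f\|_x\|g\|_1+\|f\|_1\|g\|_x$.

\begin{lemma}\label{line}
Let $q=\Psi f$, $m=\int q$, $\mu=\int tq$ and $J=\int tf$.

(a) $m\le e^J$.

(b) $\mu\le m^2(1+J)$, and this remains true if all three integrals are taken over $[0,R]$. Also $\int t^2q\le2m\mu(1+J)+m^2\int t^2f$.

(c) On one line, or on a piece, let $\Gamma_0(t)$ be the sum of $P((x,0)\to(y,t))$ over pairs of hubs, and let $m=\int\Gamma_0$. Add jumps between hubs with total intensity at most $g(t-s)\,ds\,dt$. These may be independent bridges, or may be determined by independent randomness in the interval $[s,t]$. If $m\|g\|_1\le1/2$, the new sum $\Gamma$ satisfies
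$$\|\Gamma-\Gamma_0\|_1\le\frac{m^2\|g\|_1}{1-m\|g\|_1},\qquad
\|\Gamma-\Gamma_0\|_x\le Cm\|\Gamma_0\|_x\|g\|_1+Cm^2\|g\|_x.$$
\end{lemma}

\begin{proof}
The marks that are not spanned by any bridge starting after time 0 form a renewal process whose renewal density is at least $e^{-J}$. So the first of them has mean at most $e^J$. The infection does not get past it, which proves (a).

At a time $s<t$, a path from $0$ to $t$ is either on the line or on a bridge. This gives an inequality of Simon--Lieb type,
\begin{equation}\label{SL}
q(t)\le q(s)q(t-s)+\iint_{a<s<b<t}q(a)f(b-a)q(t-b)\,da\,db.
\end{equation}
Integrating over $s<t$, with weight 1 or $2s$, proves (b). Splitting a path at the added jumps gives $\Gamma\le\sum_{k\ge0}\Gamma_0*(g*\Gamma_0)^{*k}$, which implies (c).
\end{proof}

For $b(t)=e^{-t}$, the next lemma corresponds to the lower bound on the lifetime of a star in Jiang et al.\ (2018).

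\begin{lemma}\label{hub}
Let $e^{-t}\le b(t)\le\bar b(t)$, where $\bar b$ is fixed and $\|\bar b\|_*<\infty$. Let $\theta\to\infty$, $\delta>0$ and $T=\exp((1-\delta)\theta\int tb)$. There is a constant $L_0$ such that, with kernel $f=\theta b1_{[0,L_0]}$, the infection started at time $0$ lasts beyond $T$ with probability at least $c$. Moreover $\Psi f\ge c$ on $[0,T]$.
\end{lemma}

\begin{proof}
Put $\eta=\delta/5$ and $\mu=\int tb\ge1$. Choose $L_0$ with $\int_{L_0}^\infty t\bar b<\eta$, and then $w\in(0,1)$ with $w\int\bar b<\eta$. Call a time $t$ dense if the line is healthy for total time at most $w$ in $[t-L_0,t]$. Let $t_0$ be a dense stopping time, and let $E$ be the event that there is no dense time in $[t_0+L_0,\infty)$.

Let $I$ be the set of infected times. A healthy line becomes infected at rate $h(t)=\int_If(t-a)\,da$. Put $Z_t=|I\cap[t_0,t]|$ and $Y_t=\int_{[t_0,t]\setminus I}h$. Computing the generator in each of the two states shows that
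$$\eta^{-1\{t\notin I\}}\exp\big((1-\eta)Y_t-(\eta^{-1}-1)Z_t\big)$$
is a nonnegative local martingale.

On $E$, each infected time after $t_0$ is followed by healthy time at least $w$ within distance $L_0$. Hence $Y_t\ge c\theta(Z_t-L_0)$. If $Z_\infty=\infty$, this gives $Y_\infty=\infty$. If $Z_\infty<\infty$, then for $u\le L_0$
$$|\{t>t_0:t-u\in I,\ t\notin I\}|\ge|I\cap(t_0-u,t_0]|\ge u-w.$$
Integrating against $f(u)$ gives $Y_\infty\ge(1-2\eta)\theta\mu$. In both cases the exponent in the martingale reaches $(1-4\eta)\theta\mu$. So the conditional probability of $E$ is at most $Ce^{-(1-4\eta)\theta\mu}$.

The time $L_0$ is dense with probability at least $e^{-L_0}$. Applying the last bound at most $T$ times proves the first claim. For the second, require also that there is no mark in $[t-L_0,t]$, and use Harris' inequality.
\end{proof}

Lemmas \ref{conv}, \ref{hub} and \ref{long}, with $b=e^{-t}$, show that $\lambda_2\le(\log n)/\sqrt n$. Pemantle's bound for the regular tree gives $\lambda_2\ge1/(2\sqrt n)$. So from now on $\lambda=n^{-1/2+o(1)}$. In view of Lemma \ref{dom}, Theorem \ref{main} will follow from this statement, for each small $\ep>0$:
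\begin{equation}\label{goal}
\hbox{if there is no local survival at $\lambda_+=(1+\ep)\lambda$, then $\lambda\le\lambda_*$.}
\end{equation}
The numbers $\theta_i$ always refer to $\lambda$. Call a type \emph{big} if its offspring number is $n^{1-o(1)}$, so that its $\theta$ is $n^{o(1)}$.

\section{Proof of Theorem \ref{main} when all types are big}

Here every piece is a single vertex. Let $v_i$ be the increasing limit of the iteration $v_i=1_{[0,R]}\Psi(\theta_iv_{i+1})$ started from 0, and let $m_i=\int v_i$.

We have $\Psi f\ge e^{-R}$ on $[0,R]$, and this is much larger than the error probability in Lemma \ref{conv}. So that lemma shows, by induction along the iteration, that at rate $\lambda_+$ the profile of a vertex of type $i$ is at least $(1-o(1))v_i$. The factor $(1+\ep)^2$ in the kernel absorbs the loss at each step. The bound remains true if one child is deleted. Since $\lambda R\to0$, the vertex infects that child with probability at least $(1-o(1))\lambda_+m_i$. Multiplying over one period and using Lemma \ref{test}, we get
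\begin{equation}\label{prod}
\prod_{i=1}^p\theta_im_i^2\le\frac1{1+\ep}.
\end{equation}
As $\theta_i=n^{o(1)}$ and $m_i\ge1/2$, it follows that $m_i=n^{o(1)}$. By Lemma \ref{line}(b), the numbers $\mu_i=\int tv_i$ satisfy $\mu_i\le m_i^2(1+\theta_i\mu_{i+1})$. Going once around the period and using \eqref{prod} gives $\mu_i=n^{o(1)}$.

Let $f=\theta_iv_{i+1}$ and $w=\Psi f$. By \eqref{SL},
$$\int_s^Tw\le\phi(s)\int_0^Tw,\qquad\hbox{where}\quad\phi(s)=w(s)+\int_0^sw(a)\int_{s-a}^\infty f(u)\,du\,da.$$
Since $\int_0^R\phi\le m_i(1+\int tf)=n^{o(1)}$, some $s\le R$ has $\phi(s)\le n^{o(1)}/R$. Hence $\int_R^\infty w\le n^{-1/5}$.

Now let $\Delta_i^{(D)}=\int(u_i^{(D)}-v_i)^+$. By Lemma \ref{line}(c), as long as $\Delta_{i+1}^{(D)}\le n^{-1/6}$,
$$\Delta_i^{(D+1)}\le n^{-1/5}+(1+o(1))\,\theta_im_i^2\,\Delta_{i+1}^{(D)}.$$
By \eqref{prod}, this linear recursion, started from 0, stays below $n^{-1/5+o(1)}$. So \eqref{rec} is bounded, which proves \eqref{goal}. \qed

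\section{Lifetimes on a run of big types}

Suppose from now on that some type is not big. For a vertex $v$ that is not big, let $F_v=\{v\}$ and $f_v^0=0$. For a big vertex $v$, let $F_v$ consist of $v$ and the trees $F_y$ of its children $y$, and let $f_v^0=\theta_vq_y^0$. In both cases $q_v^0=\Psi f_v^0$. The trees $F_v$ have depth less than $p$. We say that $v$, or its type,
\begin{itemize}
\item is \emph{short-lived} if $\int(1+t^2)q_v^0=n^{o(1)}$;
\item is \emph{long-lived with exponent} $\ell>0$ if $\int tf_v^0\le(\ell+o(1))\log n$ and $\int t^2f_v^0\le n^{o(1)}$;
\item has \emph{strength} $\ell>0$ if it is big and, after some fixed positive fraction of its children has been deleted, $F_v$ is crossed on $[0,n^\ell]$ with probability at least $c$. Here $v$ is the only anchor.
\end{itemize}
Every type has strength 0.

\begin{prop}\label{runs}
Suppose there is no local survival at $\lambda_+$. Along a subsequence, each maximal run of consecutive big types satisfies one of the following. Either all its types are short-lived, or one of them is long-lived with some exponent $\ell>0$, has strength greater than $\ell$ at rate $\lambda_+$, and has only short-lived types below it in the run.
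\end{prop}

Lifetimes in a run can have many different orders of magnitude, so we first study how long bridges extend a lifetime. Say that a kernel $f$ has \emph{reach} $X\ge1$ with \emph{lag} $H\le X$ if $\Psi f\ge c$ on $[X,20X]$ and the following holds for all $0<h\le X$ and $k\ge1$.
\begin{itemize}
\item[(R)] If $k$ infections are placed in $[a,b]$ at mutual distances at least $h$, then with probability at least $1-e^{-ck}$ they infect a subset of $[a,b+C\max(h,H)]$ of measure at least $ckh$.
\end{itemize}
If $\Psi f\ge c$ on $[0,20X]$, then $f$ has reach $X$ with lag 1. Indeed, each infection independently produces infected time $ch$ within time $h$, with probability at least $c$. In particular every kernel has reach 1.

\begin{lemma}\label{boost}
Fix a small $\eta>0$. Let $f$ have reach $X$ with lag $o(M)$, where $M\to\infty$. Suppose $g\ge cG/M$ on $[2M,20M]$ and $G\min(X,M)\ge M^{3\eta}$. Then with kernel $f+g$ an infection lasts for time $\exp(cGM^{1-\eta})$ with probability at least $c$, and $f+g$ has reach $M\exp(GM^{1-2\eta})$ with lag $M$.
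\end{lemma}

\begin{proof}
Put $h_0=M^\eta/G$, $h_1=\max(1,h_0)$ and $m=M/h_0$. Then $h_0\le h_1\le X$, $h_1=o(M)$ and $m\ge M^{2\eta}$.

Suppose the infected measure in $[a,a+3M]$ is at least $z$. The $g$-bridges from this set land in $[a+6M,a+7M]$ at rate at least $cGz/M$. Divide that interval into cells of length $h_0$, and keep one landing from every other cell. A binomial estimate and (R) show that the infected measure in $[a+6M,a+9M]$ is at least
$$ch_0\min(Gz,m)=c\min(M^\eta z,M),$$
except with probability $2\exp(-c\min(Gz,m))$. Successive steps of this kind use fresh randomness.

Start from $k$ infections in an interval of length $M$, at mutual distances at least $h_1$. Then $k\le m+1$. By (R) we can begin with $z=ckh_1$, which satisfies $z\ge c$ and $Gz\ge ckM^\eta$. After $\lceil1/\eta\rceil+1$ steps we have $z\ge cM$, and each later step fails with probability at most $2e^{-cm}$. So with probability at least $1-e^{-ck}$, every window from time $CM$ to time $Me^{cm}$ contains infected measure at least $cM$. Taking $k=1$ proves the first claim.

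Next we prove (R) for $X<h\le M\exp(GM^{1-2\eta})$. Group the infections into intervals of length $\max(h,M)$. Keep a set of intervals that are $C\max(h,M)$ apart and contain a fixed fraction of the infections. By the last paragraph, an interval holding $k'$ infections yields infected measure $c\max(h,M)\ge c'k'h$ with probability at least $1-e^{-ck'}$. The intervals are independent, so the exponential Chebyshev inequality gives (R). For $h\le X$, (R) is inherited from $f$.

Finally let $t\in[CM,Me^{cm}]$. With probability at least $c$, a window starting between $t-12M$ and $t-6M$ has infected measure $cM$. By (R) and duality, independently with probability at least $c$, a set of measure $ch_1$ within $o(M)$ of $t$ leads to $t$. The expected number of $g$-bridges between the two sets is at least $cGh_1\to\infty$. Hence $\Psi(f+g)(t)\ge c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{runs}]
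Let $q_v^+$ be the profile of $v$ in $F_v$ at rate $\lambda_+$. We go up the run, maintaining the following hypothesis until we meet a long-lived type. There are a constant $\zeta>0$, a function $b$ as in Lemma \ref{hub}, a function $e\ge0$, and boundedly many pairs $(G_k,M_k)$ with $G_k,M_k=n^{o(1)}$ and $M_k\to\infty$, such that
\begin{align}
&q^0\le b+e,\qquad\|e\|_x\le\sum_kG_kM_k^{-\zeta}\min(M_k,x)\quad\hbox{for all }x\ge1,\label{H1}\\
&q^+\ge(1-o(1))b\ \hbox{ on }[0,R],\qquad q^+\ge cG_k/M_k\ \hbox{ on }[(1+o(1))M_k,20M_k].\label{H2}
\end{align}
Among pairs with comparable $M_k$ we keep only the one with the largest $G_k$, and decrease $\zeta$. Thus we may assume $M_k=o(M_{k+1})$. The hypothesis and Lemma \ref{line}(b) show inductively that the type is short-lived. For a type that is not big, the hypothesis holds with $b=e^{-t}$ and no pairs.

Assume the hypothesis for the children of a big vertex $v$. Put $\theta=\theta_v$, $\mu=\int tb$ and $G_k'=\theta G_k$, and fix $\eta<\zeta/6$. Apply Lemma \ref{conv}, after deleting a small fraction of the children. It shows that the line at $v$ dominates the line with kernel $(1+\ep)\theta b1_{[0,R]}+\sum g_k$, where $g_k=cG_k'/M_k$ on the interval in \eqref{H2}. By Lemmas \ref{hub} and \ref{long}, $\theta\mu=O(\log n)$. Let $\ell=\lim\theta\mu/\log n$.

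\mn{\bf Step 1. Choosing a lifetime.} Start with $X=\exp((1+\ep/4)\theta\mu)$ if $\theta\to\infty$, and with $X=1$ if $\theta$ is bounded. By Lemma \ref{hub} the first part of the kernel has reach $X$. Go through the pairs in order. Call $k$ \emph{active} if $G_k'\min(X,M_k)\ge M_k^{3\eta}$ for the current $X$. In that case replace $X$ by
$$\max\{X,\ M_k\exp(G_k'M_k^{1-2\eta})\}.$$
By Lemma \ref{boost}, $X$ is still a reach. Lemmas \ref{boost} and \ref{long} also show that $G_k'M_k^{1-\eta}=O(\log n)$ for active $k$. So the final $X$ is $n^{(1+\ep/4)\ell+o(1)}$.

We claim that, with the final $X$, each $k$ is of one of two kinds:
\begin{align*}
\hbox{near:}&\quad M_k^{1-3\eta}\le X\quad\hbox{and}\quad G_k'M_k^{1-\zeta}=o(1+\log X),\\
\hbox{far:}&\quad M_k^{1-3\eta}>X\quad\hbox{and}\quad G_k'X<M_k^{3\eta}.
\end{align*}
Active indices are near. Let $k$ be inactive, and let $X_k$ be the value of $X$ at its turn. If $M_k\le X_k$, then $G_k'M_k<M_k^{3\eta}$ and $k$ is near. Otherwise $G_k'X_k<M_k^{3\eta}$. If a later index is active, the first such index $j$ has $G_j'>G_k'$ and $M_j>M_k$, so $k$ is near because $j$ is. If none is, then $X=X_k$. In that case either $k$ is far, or $M_k^{1-3\eta}\le X$ and $G_k'M_k^{1-\zeta}\le M_k^{6\eta-\zeta}\to0$. This proves the claim. With \eqref{H1} it gives
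\begin{equation}\label{eX}
\|\theta e\|_X=o(1+\log X).
\end{equation}

If $\ell>0$, every $k$ is near, so $\int tf_v^0\le\theta\mu+o(\log n)$. The children are short-lived, so $\int t^2f_v^0\le n^{o(1)}$. Lemma \ref{hub} gives strength $(1+\ep/4)\ell$. This is the second alternative of the proposition. So suppose $\ell=0$ and $X=n^{o(1)}$.

\mn{\bf Step 2. The new upper bound.} Suppose first that $X=1$. Then $\theta$ is bounded, every $k$ is far, and $\|\theta e\|_1\to0$. Take the new $b$ to be $\Psi(\theta b)$, which is at most the fixed function $\Psi(C\bar b)$, and take the new pairs to be $(G_k',M_k)$. Lemma \ref{line} gives $\|\Psi(C\bar b)\|_*<\infty$ and \eqref{H1}.

Otherwise $X\to\infty$. Take the new $b$ to be $e^{-t}$. The new pairs are $(X,X)$ and, for far $k$, $(G_k'X^2,M_k)$. Let $f=\theta b+\theta e1_{[0,X]}$ and $g=\theta e1_{(X,\infty)}$, with the old $b$ and $e$. By \eqref{eX} and the initial choice of $X$, $\int tf\le(1-2\zeta')\log X$ for some $\zeta'>0$. Lemma \ref{line}(a,b) gives
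$$m=\|\Psi f\|_1\le X^{1-2\zeta'},\qquad\|\Psi f\|_x\le X^{1-\zeta'}\min(X,x).$$
Also $\|g\|_1=o(\log X)/X$, so $m\|g\|_1\to0$. For $x\le X$ we have $m^2\|g\|_x\le m^2x\|g\|_1\le X^{1-\zeta'}x$. For $x>X$,
$$m^2\|g\|_x\le m^2\,o(\log X)+X^2\sum_{k\ \rm far}G_k'M_k^{-\zeta}\min(M_k,x).$$
Lemma \ref{line}(c) now gives \eqref{H1}, with a smaller $\zeta$.

\mn{\bf Step 3. The new lower bound.} The bound involving $b$ in \eqref{H2} follows from the domination above. The bound for the pair $(X,X)$ is part of the definition of reach. Let $k$ be far. By (R) and duality, with probability at least $c$ the starting point infects measure $cX$ in $[0,CX]$, and a set of measure $cX$ in $[t-CX,t]$ leads to $t$. This does not use $g_k$. Since $X=o(M_k)$ and $G_k'X^2/M_k\le1$, a $g_k$-bridge joins the two sets with probability at least $cG_k'X^2/M_k$, for $t\in[(1+o(1))M_k,20M_k]$. This proves \eqref{H2}.
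\end{proof}

\section{Proof of Theorem \ref{main} when some type is not big}

\subsection{Upper bound on $\lambda_2$}

\begin{prop}\label{up}
Suppose the hubs of type $i$ have strength $\ell_i$, and put $L_i=\Lambda_i(\ell_i)$. If $\sigma(i,j)>0$ for some $i<j$, then the process survives locally for large $n$.
\end{prop}

We begin with a single piece. Attach to each of its hubs $x$ the part of $F_x$ retained in the definition of strength, and take the hubs as anchors. Extinction times were multiplied by splitting a tree in Schapira and Valesin (2017). Here we need the exact power of $n$.

\begin{lemma}\label{merge}
If the hubs have strength $\ell>0$ and $0<L<\Lambda_i(\ell)$, then this graph is crossed on $[0,n^L]$ with probability tending to $1$. Moreover, each hub has profile at least $c$ on $[0,n^L]$.
\end{lemma}

\begin{proof}
A cluster of level $l$ is a vertex $l$ generations above the hubs, together with its descendants in this graph. We show by induction that for $L<L^{(l)}$ and $t\ge1$, such a cluster fails to be crossed on $[0,t]$ with probability at most $tn^{-L}$. Crossings of disjoint intervals are independent. So it suffices to show that, for every $L<L^{(l)}$, the cluster is crossed on $[0,n^L]$ with probability at least $c$. This holds for $l=0$. The regularity constant will double at each level.

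In the inductive step we may assume $\nu=\nu_l\ge2$ and $L^{(l-1)}>l$, since otherwise $L^{(l)}=L^{(l-1)}$. Take $l<L<L^{(l-1)}$, and put
$$\tau=\lambda^{-2l}\log^2n,\qquad\delta=\tau n^{-L},\qquad I_k=[k\tau,(k+1)\tau].$$
Consider the paths from time 0 that are regular within each $I_k$. One of the $\nu$ subclusters is \emph{live} in $I_k$ if such a path stays in it during $I_k$. By Lemma \ref{relay} we may assume the following for polynomially many $k$. If $B$ is live in $I_k$, and $B'\ne B$ is crossed on $I_k\cup\dots\cup I_{k+s}$ with $s\le3$, then $B'$ is live in $I_{k+1},\dots,I_{k+s}$.

With probability tending to 1, some subcluster is live in each of $I_0,I_1,I_2$. Suppose $I_{k+1}$ is the first interval with no live subcluster, and let $B$ be live in $I_k$. Then none of the other $\nu-1$ subclusters is crossed on $I_k\cup I_{k+1}$. There are two cases.
\begin{itemize}
\item $B$ is not crossed on $I_{k-2}\cup\dots\cup I_{k+1}$. Together with the previous sentence, this has probability at most $C\delta^\nu$.
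\item $B$ is crossed on that interval. Then no other subcluster is live in $I_{k-2}$ or $I_{k-1}$. So $B$ is live in $I_{k-2}$, and none of the others is crossed on $I_{k-2}\cup I_{k-1}$. In all, this has probability at most $C\delta^{2(\nu-1)}\le C\delta^\nu$.
\end{itemize}
Summing over $k$, the cluster is crossed with high probability for any time $o(\tau\delta^{-\nu})$. Since $\tau\delta^{-\nu}=n^{l+\nu(L-l)+o(1)}$, the induction is complete.

For the profile, intersect a crossing of $[0,t/2]$ with the event that no hub has a mark within the regularity constant of either end. By Harris' inequality, $P((x,0)\to(y,t/2))\ge c$ for some hubs $x,y$. By duality the same holds with $x$ and $y$ exchanged, so $P((x,0)\to(x,t))\ge c^2$. The hubs of a piece are all equivalent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{up}]
Decrease the positive $L_l$ slightly, keeping $\sigma(i,j)>0$. By Lemma \ref{merge}, a hub of type $l$ then has profile at least $c$ up to time $M_l=n^{L_l}$. This is trivial when $L_l=0$. Choose a shortest pair with $\sigma>0$ and relabel it $(0,J)$.

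If $x$ maximizes $L_x$ over $0<x<J$ and $L_x\ge\min(L_0,L_J)$, then \eqref{sig} gives $\sigma(0,J)=\sigma(0,x)+\sigma(x,J)$, contrary to minimality. Hence $L_x<\min(L_0,L_J)$ for all $0<x<J$, and
$$0<\sigma(0,J)=\rho+\min(L_0,L_J)+L_J,\qquad\hbox{where}\quad\rho=\sum_{l=0}^{J-1}\gamma_l+2\sum_{l=1}^{J-1}L_l.$$
In particular $L_J>0$, and $J=1$ if $L_0=0$.

Suppose first that $\alpha_0=0$. Then $L_0=0$, $J=1$ and $L_1>l:=d_1+1$. Regard a hub of type 0 and $\nu$ of its children as one more level in Lemma \ref{merge}. The resulting exponent $l+\nu(L_1-l)$ is as large as we like, because $A_0\to\infty$. So Lemma \ref{long} applies. From now on $\alpha_0>0$.

Fix a hub $x_0$ of type 0. The \emph{units} are the subtrees of those children of $x_0$ that were deleted in the definition of strength, or of all its children if $L_0=0$. There are $A=n^{\alpha_0+o(1)}$ units. If $L_0=0$, let $h=2$. Otherwise let $h=\lfloor n^y\rfloor$, where $y<\min(L_0,L_J)$ is larger than the intermediate $L_x$ and satisfies $\rho+y+L_J>0$. Redefine $M_0=h$.

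Infect $x_0$ at a time $t$, and call $[t+k,t+k+1]$ slot $k$. Let $S$ be the set of slots $k<h$ throughout which $x_0$ is infected when the units are not used. The bound on the profile shows that $|S|\ge ch$ with probability at least $c$. Fix such an $S$.

\mn{\bf Step 1. Going down a unit and coming back.} Designate one hub in the top piece of the unit. Then designate one hub in each piece directly below a designated hub, and continue down to level $J$. A \emph{link} to a designated hub of level $l$, in a given slot, is a sequence of arrows in that slot which leads down to it from level $l-1$ and meets no mark at an interior vertex. Links are independent for distinct hubs or slots, and have probability $r_l\asymp\lambda^{d_l+1}$.

A \emph{chain} to a designated hub $w$ of level $J$ consists of links along the geodesic, in slots $k_1\in S$ and $k_{l+1}\in[k_l+1,k_l+M_l]$. It is \emph{real} if each intermediate hub carries the infection from slot $k_l$ through slot $k_{l+1}$, and $w$ carries it from slot $k_J$ to time $t+3h$. By Harris' inequality, a given chain that is present is real with probability at least $c$. Let $W$ be the set of endpoints of real chains. Let $W'$ be an independent set defined in the same way, with $S$ replaced by all $h$ slots. We claim that
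\begin{equation}\label{pi}
P(W\cap W'\ne\emptyset)\ge\pi:=n^{-o(1)}\min(1,n^\rho h^2/A).
\end{equation}

Let $X_w$ and $X_w'$ count the chains to $w$ in the two copies, and put $Y=\sum_wX_wX_w'$. Define
$$z_b=\prod_{l=b+1}^Jr_lM_{l-1},\qquad N_b=\prod_{l=b}^{J-1}A_l\quad(b\ge1),\qquad N_0=N_1.$$
Then $EY\asymp N_0z_0^2=n^{\rho+o(1)}h^2/A$, and the number of pairs of real chains with a common endpoint has mean at least $cEY$.

For the second moment, fix one chain and count the second chains that share a prescribed set of links with it. Consider consecutive shared links at levels $a$ and $b+1$, where $a=0$ stands for the starting point. The sum of the time gaps between them is fixed. So the expected number of ways to fill in the links between them is at most
$$\prod_{l=a+1}^br_l\cdot\prod_{l=a}^bM_l\Big/\max_{a\le l\le b}M_l.$$
This equals 1 if $a=b$. Otherwise its square is at most $n^{\sigma(a,b)+o(1)}\le n^{o(1)}$, by minimality. After the last shared link, at level $b\ge0$, the expected number of continuations is at most $z_b$.

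It follows that if the geodesics to $w$ and $w'$ agree down to level $k$ and no further, then $EX_wX_{w'}\le n^{o(1)}z_0\sum_{b\le k}z_b$. The same bound holds for $X'$. There are at most $N_0N_k$ such pairs $(w,w')$, and $N_k\le N_b$ for $b\le k$. For $1\le b<J$, minimality gives $N_bz_b^2\le n^{\sigma(b,J)+o(1)}\le n^{o(1)}$, and $N_Jz_J^2=1$. Therefore $EY^2\le n^{o(1)}EY(1+EY)$. The Cauchy--Schwarz inequality gives \eqref{pi}.

\mn{\bf Step 2. Fixing the size of a burst.} Let ${\rm cap}(W)=P(W\cap W'\ne\emptyset\mid W)$. By \eqref{pi}, for each $S$ as above there is a power of two $\beta\in[\pi/4,1]$ such that
$$P\big(\beta\le{\rm cap}(W)<2\beta\mid S\big)\ge q:=\frac{c\pi}{\beta\log n}.$$
There are $O(\log n)$ possible values of $\beta$. So we can fix one that works for a set of $S$ of probability at least $c/\log n$. Call these $S$ \emph{good}.

Let $m=\lfloor M_J/20h\rfloor$ and $B=m\beta$. By the choice of $h$, there is a $\delta>0$ such that $A$, $m$ and $AqB$ are all at least $n^\delta$. Put
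$$K=\lceil\min(m,AB)/\log^3n\rceil.$$

\mn{\bf Step 3. Sustaining the infection.} Divide time into epochs of length $10mh$. Each epoch contains $m$ cells of length $3h$, spaced $10h$ apart. A cell is \emph{lit} if we have found an infection arriving at $x_0$ in it, and the resulting $S$ is good. We show that $K$ lit cells in one epoch produce $K$ lit cells in the next, outside a negligible event. We use one half of the units after even epochs and the other half after odd epochs, so that each step uses fresh randomness.

Fix a unit and a set $U$ of at least $m/2$ cells of the next epoch. Examine the lit cells in order of time, and stop at the first one that gives a set $W$ with ${\rm cap}(W)\in[\beta,2\beta)$. There is one with probability at least $c\min(1,Kq)$.

Reversing time in each cell $I\in U$ gives independent copies $W_I'$ of $W'$. A hub in $W_I'$ that is infected at the start of $I$ sends the infection to $x_0$ during $I$. The number of cells with $W\cap W_I'\ne\emptyset$ is binomial, with mean of order $B$. For each such cell, a chosen hub in the intersection bridges the time gap, which is at most $M_J$, with probability at least $c$. By the Paley--Zygmund inequality, the unit infects $x_0$ in at least $\lceil cB\rceil$ cells of $U$ with probability at least $c\min(1,B)$. Call this a success.

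Go through the units one at a time, taking $U$ to be the cells not yet hit, and stop if $m/2$ cells have been hit. The number of successes is then bounded below by a binomial variable with mean
$$cA\min(1,Kq)\min(1,B)\ge cn^\delta/\log^3n.$$
So outside a negligible event the number of cells hit is at least
$$c\min\{m,\ AB,\ K\cdot AqB\}\ge cK\log^3n.$$
Each of them is lit independently with probability at least $c/\log n$. Hence at least $K$ are lit, outside a negligible event.

If all vertices are infected at time 0, every unit contains an infected set $W$ of the required capacity, so the same argument lights $K$ cells in the first epoch. The construction takes place in a subtree of bounded depth, and with high probability it continues for any polynomial number of epochs. Lemma \ref{long} completes the proof.
\end{proof}

\subsection{Lower bound on $\lambda_2$}

\begin{prop}\label{low}
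Suppose each hub type is either short-lived, in which case we put $\ell_i=0$, or long-lived with exponent $\ell_i$. Let $L_i=\Lambda_i(\ell_i)$. If $\sigma(i,j)<0$ for all relevant pairs, then $\lambda\le\lambda_*$ for large $n$.
\end{prop}

A \emph{passage} is a path between hubs of a piece whose interior vertices are not hubs. Pieces are bounded and $\lambda\to0$. So counting walks shows that the passages from $x$ to $y$ have an intensity $k_{xy}(t-s)\,ds\,dt$ with
\begin{equation}\label{pass}
\|k_{xy}\|_*\le C\lambda^{\max(2,\,{\rm dist}(x,y))}.
\end{equation}
The same count gives the bound $C\lambda^{d_i}$ for paths from the top of $H_i$ to their first hub. It gives $C\lambda^2$ for paths that leave the top and return to it without visiting a hub.

\begin{lemma}\label{cut}
Let $\ell>0$ and $X=n^{\Lambda_i(\ell)}$. Let $f$ be supported in $[0,X]$, with $\int f\le n^{o(1)}$, $\int tf\le(\ell+o(1))\log n$, and $\int_{n^\eta}^\infty tf\to0$ for each $\eta>0$. Then for each $\eta>0$, any two hubs of $H_i$ with kernel $f$ satisfy
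$$P((x,0)\to(y,t))\le C\exp(-t/Xn^\eta).$$
\end{lemma}

\begin{proof}
It is enough to prove this with $O(\eta)$ in place of $\eta$, for small $\eta$. Call a mark at a hub \emph{clear} if no bridge of length at most $n^\eta$ spans it. An interval of length $1/(1+\int f)$ contains a mark and meets no such bridge with probability at least $n^{-\ell-o(1)}$.

Let $t_l=n^{\min(l,L^{(l-1)})-\eta}$, which is nondecreasing in $l$. A family of clear marks $s_x$, one at each hub of a cluster, is \emph{aligned} if $|s_x-s_y|\le t_k$ whenever ${\rm dist}(x,y)=2k$. Put $t_0=3n^\eta$. We claim that for $t_l\le t\le n^{L^{(l)}}$, the marks and short bridges in an interval of length $t$ exhibit an aligned family for a cluster of level $l$ with probability at least $tn^{-L^{(l)}-O(\eta)}$.

For $l=0$, use independent subintervals of length $t_0$. For $l\ge1$, the $\nu_l$ subclusters all have aligned families in a given interval of length $t_l$ with probability at least
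$$\big(t_ln^{-L^{(l-1)}-O(\eta)}\big)^{\nu_l}=t_ln^{-L^{(l)}-O(\eta)},$$
by \eqref{Lam}. Disjoint intervals are independent, so the claim follows.

Take a window of length $5X$. With probability at least $n^{-O(\eta)}$ its middle fifth contains an aligned family for the whole piece. The long bridges and the passages are independent of this family, and given the family each of the following has probability tending to 1.
\begin{itemize}
\item No long bridge spans any $s_x$. The expected number that do is $C\int_{n^\eta}^\infty tf$.
\item No passage goes from $(x,s)$ with $s<s_x$ to $(y,t)$ with $t>s_y$. By \eqref{pass} the expected number is at most $C\lambda^2+C\sum_k\lambda^{2k}t_k\to0$.
\item No path in the window avoids the hubs for time $X$. This probability decays exponentially in $X$.
\end{itemize}
On these events no path goes from the first fifth of the window to the last fifth. Bridges have length at most $X$, so any path that gets past the window contains such a path. Disjoint windows are independent, and the lemma follows.
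\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
Choose $\delta>0$ so that $3\delta$ is smaller than 1, than every positive $L_i$, than every nonzero $|\gamma_i|$ and $1-\alpha_i$, and than $|\sigma(i,j)|$ for every relevant pair. Let $\eta$ be much smaller than $\delta$. Put $M_i=n^{L_i+\eta}$ if $L_i>0$, and $M_i=1$ otherwise. Let $\mathcal J(i)$ be the set of $j>i$ with $L_j>0$ and $M_l\le M_j$ for all $i<l<j$. Define
$$\Phi_i(x)=\sum_{j\in\mathcal J(i)}w_{ij}M_j\min(M_j,x),\qquad w_{ij}=\prod_{l=i}^{j-1}n^{\gamma_l+\eta}\prod_{l=i+1}^{j-1}M_l^2.$$
In $\Phi_i(M_i)$, a term with $j-i\le p'$ equals $n^{\sigma(i,j)+O(\eta)}$. A term with $j-i>p'$ equals the term for $j-p'$ multiplied by $n^{\sigma(j-p',j)+O(\eta)}$. Hence $\Phi_i(M_i)\le n^{-\delta}$. We also have
\begin{equation}\label{Phi}
\Phi_{i-1}(x)=n^{\gamma_{i-1}+\eta}\Big[1_{\{L_i>0\}}M_i\min(M_i,x)+M_i^2\sum_{j\in\mathcal J(i),\,M_j\ge M_i}w_{ij}M_j\min(M_j,x)\Big].
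\end{equation}
Some type is not big, so $k_i=\min\{k\ge0:\gamma_{i+k}<0\}$ is finite. Put $\omega_i=n^{-2\delta+k_i\eta}$. We show by induction on $D$, with estimates that are uniform in $D$, that
\begin{equation}\label{ind}
\theta_iu_{i+1}^{(D)}\le f_i^0+g_i,\qquad\|g_i\|_x\le\omega_i+\Phi_i(x)\quad\hbox{for all }x\ge1.
\end{equation}
This implies that the integrals in \eqref{rec} are bounded. It is trivial for $D=0$. Assume \eqref{ind}, so that $\|g_i\|_{M_i}\le2n^{-\delta}$. Let $\Gamma_i$ be the sum of the connection probabilities between hubs of $H_i$ with kernel $f_i^0+g_i$.

\mn{\bf Short-lived types.} Apply Lemma \ref{line}(c) to the separate lines with kernel $f_i^0$, adding the $g_i$-bridges and the passages. This gives
\begin{equation}\label{short}
\|\Gamma_i\|_x\le n^{o(1)}(1+\|g_i\|_x),\qquad\hbox{and}\qquad\|\Gamma_i-q_i^0\|_x\le n^{o(1)}\|g_i\|_x\ \hbox{ if }d_i=0.
\end{equation}

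\mn{\bf Long-lived types.} Put $X=n^{L_i}$ and $M=M_i$. The part of $f_i^0+g_i$ on $[0,X]$ satisfies the hypotheses of Lemma \ref{cut}. The remaining part $\bar g$ has $\|\bar g\|_1\le3n^{-\delta}/X$, since $\int_X^\infty tf_i^0\le n^{o(1)}/X$. Thus $M\|\bar g\|_1\to0$, and Lemmas \ref{cut} and \ref{line}(c) give
$$\|\Gamma_i\|_x\le CM\min(M,x)+CM^2\|\bar g\|_x.$$
For $x\le M$ we have $\|\bar g\|_x\le x/M$. For $x>M$ we have $\|\bar g\|_x\le\|g_i\|_x+o(1)$, and the terms of $\Phi_i(x)$ with $M_j<M$ add up to at most $\Phi_i(M)\le1$. In both cases \eqref{Phi} gives
\begin{equation}\label{longb}
\|\Gamma_i\|_x\le Cn^{-\gamma_{i-1}-\eta}\,\Phi_{i-1}(x).
\end{equation}

\mn{\bf Moving up one piece.} Suppose $\gamma_{i-1}=0$. Then type $i-1$ is big and $d_i=0$. Type $i$ is short-lived, since otherwise $\sigma(i-1,i)\ge L_i>0$. Take the new $g_{i-1}$ to be $\theta_{i-1}(\Gamma_i-q_i^0)$. Then \eqref{ind} follows from \eqref{short}, \eqref{Phi} and $k_{i-1}=k_i+1$.

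Suppose $\gamma_{i-1}<0$. If $d_i=0$, then $u_i^{(D+1)}\le\Gamma_i$ and type $i-1$ is not big. If $d_i\ge1$, split a path at its first and last hub. This gives
$$u_i^{(D+1)}\le e^{-t}+e_i,\qquad\|e_i\|_x\le C\lambda^2+C\lambda^{2d_i}\|\Gamma_i\|_x.$$
The term $\theta_{i-1}e^{-t}$ equals $f_{i-1}^0$ if type $i-1$ is big, and has norm at most $n^{-3\delta}$ otherwise. In all cases we can therefore choose $g_{i-1}$ with
$$\|g_{i-1}\|_x\le Cn^{-3\delta}+n^{\gamma_{i-1}+o(1)}\|\Gamma_i\|_x.$$
Now \eqref{ind} follows from \eqref{longb}, or from \eqref{short} and \eqref{Phi}.
\end{proof}

\subsection{Conclusion}

We can now prove \eqref{goal}. Suppose there is no local survival at $\lambda_+$. Give the long-lived types supplied by Proposition \ref{runs} their exponents $\ell_i$, and give all other hub types $\ell_i=0$.

Suppose a relevant pair had $\sigma(i,j)\ge0$. Replacing the positive $\ell_i$ by the strictly larger strengths at $\lambda_+$ would make $\sigma(i,j)>0$. Proposition \ref{up} would then give local survival at $\lambda_+$. So $\sigma<0$ for all relevant pairs.

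In particular the parent of a long-lived vertex of type $i$ is not big, since that would give $\sigma(i-1,i)>0$. Thus every hub type is short-lived or long-lived, and Proposition \ref{low} gives $\lambda\le\lambda_*$. \qed

\section{Proofs of Theorems \ref{poly}, \ref{tower} and \ref{two}}

Throughout this section $s=\lambda^2n$.

\begin{proof}[Proof of Theorem \ref{poly}]
For a relevant pair, $\sigma(i,j)$ is a continuous, strictly increasing and unbounded function of $y$. It is negative for small $y$, because $\gamma_{l-1}<0$ when $l$ is a star. So $0<c_*<\infty$.

Let $s=y\log n$. A star has $f^0=\theta_ie^{-t}$, so it is long-lived with exponent $\kappa_iy$. By Lemmas \ref{conv} and \ref{hub} it has every strength less than $\kappa_iy$. The other types are short-lived. Apply Proposition \ref{low} and Lemma \ref{dom} if $y<c_*$, and Proposition \ref{up} if $y>c_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{one}]
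Let $L=\Lambda(y)$. The $\gamma_l$ add up to $b-k$ over one period. So the relevant pair that starts at a star has $\sigma=b-k+2L$. There are other relevant pairs only if $d<k$. Each has $\sigma=\sum\gamma_l+L$, which is largest for the pair consisting of a star and the hub type just above it. For that pair $\sigma=\alpha_{k-d}-1-d+L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tower}]
{\bf Lower bound.} Let $s=(1-\ep)(\log_rn)/2\kappa$. Consider a run of stars of length $r'$ whose lowest type has constant $\kappa'$. Let $J_l$ be the value of $\int tf^0$ for the $l$th type from the bottom. Then $J_1\sim\kappa's$, and by Lemma \ref{line}
$$J_{l+1}\le s\,e^{2J_l}(1+J_l).$$
Hence $\log_{l-1}J_l\le(2+o(1))\kappa's$ for $l\ge2$. If $r'=r$, then $\kappa'\le\kappa$ and so $J_r=o(\log n)$. If $r'<r$, then $s=o(\log_{r'}n)$ and again $J_{r'}=o(\log n)$. By Lemma \ref{line} every type is short-lived. There are no relevant pairs, so Proposition \ref{low} and Lemma \ref{dom} give $\lambda\le\lambda_2$.

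\mn{\bf Upper bound.} Let $s=(1+\ep)(\log_rn)/2\kappa$, and suppose there is no local survival. Take a run of length $r$ whose lowest type has constant $\kappa$. By Lemmas \ref{conv} and \ref{hub}, that type has profile at least $c$ on $[X_1,20X_1]$, where $X_1=e^{(1-\eta)\kappa s}$.

Suppose the $l$th type has this property with $X_l=n^{o(1)}$, where $l<r$. Apply Lemmas \ref{conv} and \ref{boost} to its parent, with $f=0$, $M=X_l$ and $G=sX_l$. By Lemma \ref{long}, $sX_l^{2-\eta}=O(\log n)$. So the parent has the same property with
$$X_{l+1}=X_l\exp(sX_l^{2-2\eta})=n^{o(1)}.$$
We conclude that $X_{r-1}^{2-2\eta}\le\log n$, and hence $X_1^{2-2\eta}\le\log_{r-1}n$. This says that $2(1-\eta)^2\kappa s\le\log_rn$, which is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Corollary \ref{one} we may assume that $a=n^{1-o(1)}$. We index the two types by their degrees. Let $s=y\log(n/a)$, so that $s\to\infty$ and $s=o(\log n)$.

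Suppose $y>1/2$ and there is no local survival at $\lambda_+$. In \eqref{prod} we have $m_a\ge1/2$, and $m_n\ge e^{(1-\eta)s}$ by Lemma \ref{hub}. This gives $s^2(a/n)e^{2(1-\eta)s}\le4$, which is false for small $\eta$.

Suppose $y<1/2$, and choose $\eta$ with $(2+3\eta)y<1$. If $\|(u_a-e^{-t})^+\|_*\le\eta$ at some stage of \eqref{rec}, then Lemma \ref{line}(a,b) gives $\|u_n\|_*\le e^{(2+3\eta)s}$ at the next stage. At the stage after that, Lemma \ref{line}(c) gives
$$\|(u_a-e^{-t})^+\|_*\le Cs(a/n)e^{(2+3\eta)s}\le\eta.$$
Both bounds hold at the start, so \eqref{rec} is bounded and $\lambda\le\lambda_*\le\lambda_2$.
\end{proof}

\section*{References}

\noindent Fernley, J. (2026) The local survival threshold of the contact process on regular and periodic trees. arXiv:2611.37823.

\mn Huang, X., and Durrett, R. (2020) The contact process on periodic trees. {\it Electron. Commun. Probab.} 25. arXiv:1909.10441.

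\mn Huang, X., and Durrett, R. (2023) Corrigendum to: The contact process on periodic trees. {\it Electron. Commun. Probab.} 28.

\mn Jiang, Y., Kassem, R., York, G., Zhao, B., Huang, X., Junge, M., and Durrett, R. (2018) The contact process on periodic trees. arXiv:1808.01863.

\mn Lalley, S.P., and Sellke, T. (1998) Limit set of a weakly supercritical contact process on a homogeneous tree. {\it Ann. Probab.} 26, 644--657.

\mn Liggett, T.M. (1999) {\it Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.} Springer.

\mn Pemantle, R. (1992) The contact process on trees. {\it Ann. Probab.} 20, 2089--2116.

\mn Salzano, M., and Schonmann, R.H. (1998) A new proof that for the contact process on homogeneous trees local survival implies complete convergence. {\it Ann. Probab.} 26, 1251--1258.

\mn Schapira, B., and Valesin, D. (2017) Extinction time for the contact process on general graphs. {\it Probab. Theory Related Fields} 169. arXiv:1509.04133.

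\end{document}
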